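\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{etoolbox}
\patchcmd{\subsubsection}{\itshape}{\bfseries}{}{}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{\mathsf{C}}
\newcommand{\fp}{\mathsf{C}_{\omega}}
\newcommand{\Sat}{\mathsf{Sat}(\cat)}
\newcommand{\Abs}{\mathsf{Abs}(\cat)}
\newcommand{\BC}{\mathcal{B}(\cat)}
\newcommand{\HC}{\mathcal{H}(\cat)}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Xo}{\mathcal{X}_{\omega}}
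\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\IMP}{\Rightarrow}

\title[Existence criteria for Beth companions]{Existence criteria for Beth companions of finitary essentially algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Liberti and Reggio proved that a locally finitely presentable category has a balanced companion, its \emph{Beth companion}, exactly when its saturated objects are closed under limits and directed colimits.

We show that closure under pullbacks and ultraproducts is enough, and we give a second criterion which refers only to the epimorphisms between countably presentable objects. For strong Beth companions, we obtain a criterion which refers only to finitely presentable objects. In both cases we compute the theory of the companion. These results need no additional hypothesis.

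With amalgamation, existence reduces to a stability condition and a coherence condition on the theory. Under a weak form of amalgamation, the theory of the companion is always a category of fractions; this removes the strong finitarity assumption from the known syntactic presentation. Examples show that the remaining assumption cannot be dropped, and that several natural weakenings of the criteria fail.
\end{abstract}

\maketitle

\section{Introduction}

In the category of torsion-free Abelian groups, multiplication by an integer $n>1$,
\[
\Z\xrightarrow{\;n\;}\Z,
\]
is epic and monic without being invertible. This category is therefore not \emph{balanced}. The defect disappears in the subcategory of rational vector spaces, into which every torsion-free group embeds in a universal way. Both the defect and its remedy are visible among the finitely generated groups: their epi-monos are stable under pushout, and inverting them produces the theory of rational vector spaces. We ask how far this picture extends. Can one tell from a theory whether its category of models has a balanced companion, and can one write down the theory of that companion?

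The setting is that of Di Liberti and Reggio~\cite{DLR}. A \emph{Beth companion} of a locally finitely presentable (lfp) category $\cat$ is a balanced, full and replete mono-reflective subcategory that is closed under directed colimits. Their main theorem \cite[Theorem~3.9]{DLR} says that a Beth companion exists precisely when the class $\Sat$ of saturated objects is closed under limits and directed colimits, and that it is then equal to $\Sat$. This criterion presupposes that the saturated objects are known, and it supplies no axioms for them. A presentation of the theory of the companion is given in \cite[Theorem~7.8]{DLR} under two assumptions: a weak amalgamation property called EAP, and \emph{strong finitarity}, meaning that the reflection of a finitely presentable object is finitely presentable in $\cat$. The second assumption already fails in the example above, where the reflection of $\Z$ is $\Q$.

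After the preliminaries of Section~\ref{s:prelim}, we construct in Section~\ref{s:hull} an explicit candidate for the companion, the \emph{Beth hull} of $\cat$. Section~\ref{s:existence} contains our main result (Theorem~\ref{t:main}), which holds for every lfp category. It weakens the closure conditions on $\Sat$ to pullbacks and ultraproducts, and identifies the companion with the hull. It also shows that the companion exists if, and only if, every epimorphism between countably presentable objects is built, up to a pushout-stable extension, from two kinds of elementary steps. In Section~\ref{s:strong} we turn to \emph{strong} Beth companions, in which all monomorphisms are regular. Again with no hypothesis on $\cat$, their existence is equivalent to two conditions on the finitely presentable objects (Theorem~\ref{t:strong}).

In Section~\ref{s:amalgamation} we characterise the categories that satisfy EAP and have a Beth companion, and prove that this companion is always an $\omega$-orthogonality class (Theorem~\ref{t:amalgamation}). In particular, a category with the amalgamation property has a Beth companion if, and only if, between finitely presentable objects, epi-monos are pushout stable and epimorphisms have finitely presentable images (Corollary~\ref{c:AP}). Section~\ref{s:theory} describes the theory of the companion. Under EAP it is a category of fractions, so strong finitarity can be deleted from \cite[Theorem~7.8]{DLR} (Theorem~\ref{t:fractions}). In general, it is the idempotent completion of a category of implicit operations (Theorem~\ref{t:operations}).

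One would like every Beth companion to be an $\omega$-orthogonality class. This is false: Section~\ref{s:examples} ends with a finitely axiomatised Horn class whose strong Beth companion is a presheaf category, but not an $\omega$-orthogonality class. The other examples in that section mark the limits of the existence criteria.

\subsubsection*{Related work}
Dominions and saturated objects are due to Isbell~\cite{Isbell}; for their connection with implicit operations, see \cite{Bacsich,Hebert,Reggio}. Hager and Martinez studied maximum monoreflections and pushout-invariant extensions \cite{HM94,HM98}, and the Beth hull is a finitary counterpart of their construction. Carai, Kurtzhals and Moraschini introduced a different notion of Beth companion for classes of algebras~\cite{CKM}. Our operations are a categorical form of their extendable implicit operations. The two conditions of Theorem~\ref{t:strong} are related to their interpolation by terms and to the unique witnesses of~\cite{CKMbis}, and Lemma~\ref{l:finitary} is close to their existential elimination theorem for quasivarieties with amalgamation. Corollary~\ref{c:AP} parallels Wheeler's characterisation of universal Horn theories with a model completion, which also involves coherence~\cite{Wheeler}. Finally, our last example follows the idea of the known reflective subcategories that are closed under directed colimits without being $\omega$-orthogonality classes \cite{Volger,HAR}.

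\section{Preliminaries}\label{s:prelim}

\subsection{Locally finitely presentable categories}
Throughout, $\cat$ is an lfp category and $\fp$ is its essentially small full subcategory of finitely presentable objects. The \emph{theory} of $\cat$ is $\Th(\cat)=\fp^{\mathrm{op}}$. By Gabriel--Ulmer duality, it is up to equivalence the only small category with finite limits whose category of models is~$\cat$. We use the following facts freely; see~\cite{AR}.

An \emph{element} of an object $Y$ is an arrow $G\to Y$ with $G$ in $\fp$. Parallel arrows that agree on all elements are equal, and a mono through which all elements of its codomain factor is invertible. Directed colimits commute with finite limits. Every arrow is a directed colimit, in the arrow category, of arrows of $\fp$. If its domain $A$ is finitely presentable, the colimit can be taken under $A$. The subcategory $\fp$ is closed under finite colimits, and its arrows are epic or monic in $\fp$ just when they are so in~$\cat$. The \emph{image} of an arrow is the middle object of its (strong epi, mono) factorisation. A full subcategory closed under limits and directed colimits is reflective and lfp \cite[Corollary~2.4]{MP}.

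An arrow $f\colon X\to Y$ is \emph{pure} if, whenever $fa=bh$ with $h$ in $\fp$, the arrow $a$ factors through $h$. Pure arrows are regular monos \cite[Proposition~2.31]{AR}. The \emph{ultraproduct} of a family $(X_i)$ over an ultrafilter $\U$ is the directed colimit $\prod_{\U}X_i=\colim_{S\in\U}\prod_{i\in S}X_i$.

\subsection{Stable monomorphisms and dominions}
A \emph{stable mono} is an arrow all of whose pushouts are monic; if it is also epic, it is a \emph{stable epi-mono}. For an arrow of $\fp$, it suffices to test pushouts in $\fp$, as the other pushouts are directed colimits of these.

An object is \emph{saturated} if every epi-mono out of it is invertible, and \emph{absolutely closed} if every mono out of it is regular. These objects form full subcategories $\Abs\subseteq\Sat$. For a class $\E$ of arrows, $\E^{\perp}$ is the full subcategory of objects orthogonal to $\E$. It is an \emph{$\omega$-orthogonality class} if $\E$ can be chosen in $\fp$. A full reflective subcategory is \emph{mono-reflective} if its units are monic.

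\begin{lemma}\label{l:stable}
The following statements hold:
\begin{enumerate}[label=(\roman*)]
\item Stable monos are closed under pushouts, composition, and directed colimits under a fixed object, hence under transfinite composition. If $gf$ is a stable mono, so is $f$.
\item Saturated objects are orthogonal to stable epi-monos.
\item Let $L$ be the reflector onto a mono-reflective subcategory. Every arrow inverted by $L$, and in particular every unit, is a stable epi-mono. Moreover, $L$ sends stable monos to monos.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Directed colimits commute with pushouts and preserve monos, and every pushout of $f$ is the first factor of a pushout of $gf$.

(ii) The pushout of a stable epi-mono along an arrow to a saturated object is an epi-mono out of that object, hence invertible.

(iii) Since the units are monic, $L$ is faithful. The arrows it inverts are thus epi-monic, and they are closed under pushouts. If $\sigma\colon A\to C$ is a stable mono and $P=LA+_A C$, then $L$ inverts $C\to P$. So $L\sigma$ is isomorphic to the composite of monos $LA\to P\to LP$.
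\end{proof}

An arrow $f\colon X\to Y$ \emph{dominates} an arrow $y\colon Z\to Y$ if $uf=u'f$ implies $uy=u'y$ for all parallel $u,u'$. It is enough to test the cokernel pair of $f$, whose equaliser is the \emph{dominion} of $f$. Thus $f$ is epic if, and only if, it dominates all elements of $Y$; and a mono is regular if, and only if, all the elements it dominates factor through it. Note that if $f$ dominates $y$ and $vf=f'a$, then $f'$ dominates $vy$.

\begin{lemma}\label{l:compact}
Let $f\colon X\to Y$ be a directed colimit of arrows $f_i\colon X_i\to Y_i$, and let $y$ be an element of some $Y_i$. If $f$ dominates the image of $y$ in $Y$, then $f_j$ dominates the image of $y$ in $Y_j$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
We have $Y+_XY=\colim (Y_j+_{X_j}Y_j)$, and the domain of $y$ is finitely presentable.
\end{proof}

\subsection{Beth companions and amalgamation}
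The category $\cat$ satisfies AP if pushouts of monos along monos are monic, EAP if pushouts of epi-monos along epi-monos are monic, and TEM if all epi-monos are stable. We denote the Beth companion by $\BC$, and call it \emph{strong} if all its monos are regular. The next statement collects Lemma~3.7, Theorems~3.9 and~4.2, and Remark~5.10 of~\cite{DLR}.

\begin{theorem}[Di Liberti--Reggio]\label{t:DLR}
The following statements hold:
\begin{enumerate}[label=(\roman*)]
\item Every object admits an epi-mono to a saturated object.
\item $\cat$ has a Beth companion if, and only if, $\Sat$ is closed under limits and directed colimits. In that case, $\BC=\Sat$.
\item $\cat$ has a strong Beth companion if, and only if, it has a Beth companion and $\Sat=\Abs$.
\item If $\cat$ satisfies EAP and has a Beth companion, then it satisfies TEM.
\end{enumerate}
\end{theorem}

\section{Towers and the Beth hull}\label{s:hull}

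An element may be determined by given parameters only because certain witnesses exist. These may be determined only because further witnesses exist, and so on. The next definition records such a process.

\begin{definition}\label{d:tower}
A \emph{tower} is a chain $C_0\to C_1\to\cdots$ in $\fp$ such that, for every $n$, the arrow $C_0\to C_{n+1}$ is a stable mono that dominates $C_n\to C_{n+1}$. Let $\Lambda$ be the essentially small class of the composites $C_0\to\colim C_n$ of towers. The \emph{Beth hull} of $\cat$ is $\HC=\Lambda^{\perp}$.
\end{definition}

The composite of a tower dominates every colimit injection. By Lemma~\ref{l:stable}(i), it is therefore a stable epi-mono.

\begin{lemma}\label{l:countable}
Let $e\colon X\to Y$ be an epimorphism, and $y\colon G\to Y$ an element.
\begin{enumerate}[label=(\roman*)]
\item There are an epimorphism $e'$ between countably presentable objects and arrows $a,v$ such that $ea=ve'$ and $y$ factors through $v$.
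\item Suppose that $X$ is finitely presentable and $e$ is a stable epi-mono. If $e=t\sigma$ with $\sigma$ in $\fp$, then $\sigma$ is the first arrow of a tower. Moreover, $e=r\lambda$ for some $\lambda\in\Lambda$ and some $r$ through which $y$ factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $e$ as a directed colimit of arrows $f_i\colon A_i\to B_i$ of $\fp$. Choose $i_0$ such that $y$ factors through $B_{i_0}$. By Lemma~\ref{l:compact}, we can choose inductively $i_{n+1}\geq i_n$ such that $f_{i_{n+1}}$ dominates $B_{i_n}\to B_{i_{n+1}}$. Take $e'=\colim_n f_{i_n}$.

(ii) Write $t\colon C\to Y$ as a directed colimit of arrows $C\to B_i$ of $\fp$. The arrows $\sigma$ and $X\to B_i$ are first factors of $e$, hence stable monos. Put $C_0=X$ and $C_1=C$, and choose $C_2,C_3,\ldots$ among the $B_i$ as in~(i). This gives a tower with composite~$\lambda$, and an arrow $r\colon\colim C_n\to Y$ extending $t$. For the last assertion, take $C=X+G$ and $t=[e,y]$.
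\end{proof}

\begin{proposition}\label{p:hull}
The Beth hull is the least full and replete mono-reflective subcategory of $\cat$ closed under directed colimits. It is lfp and contains $\Sat$.
\end{proposition}

\begin{proof}
As an orthogonality class, $\HC$ is closed under limits. It is closed under directed colimits because $\Lambda$ consists of epis with finitely presentable domains. Hence it is reflective and lfp. It contains $\Sat$ by Lemma~\ref{l:stable}(ii), so its units are monic by Theorem~\ref{t:DLR}(i).

Consider another subcategory with these properties, with reflector $L$ and unit~$\eta$. Given $X\in\HC$, we show that every element $y$ of $LX$ factors through $\eta_X$, so that $\eta_X$ is invertible. The endofunctor $L$ preserves directed colimits. Hence $y=(La)y'$ for an element $a\colon A\to X$ and an element $y'$ of $LA$. By Lemma~\ref{l:countable}(ii), $\eta_A=r\lambda$ where $\lambda\in\Lambda$ and $y'$ factors through $r$. Write $a=d\lambda$. Then $\eta_Xd\lambda=(La)r\lambda$, and so $\eta_Xd=(La)r$. Thus $y$ factors through $\eta_X$.
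\end{proof}

From now on, $L$ and $\eta$ denote the reflector and the unit of $\HC$. We shall need a description of images, both in $\cat$ and relative to the hull.

\begin{definition}
Let $\E$ be either $\Lambda$ or $\emptyset$. An \emph{$\E$-step} is a pushout of an arrow in~$\E$, or a coequaliser of two parallel elements. A \emph{step} is a $\Lambda$-step.
\end{definition}

The $\E$-steps are epic, include the identities, and are closed under pushouts.

\begin{lemma}\label{l:steps}
Every arrow $f\colon X\to Y$ with $Y\in\E^{\perp}$ factors as $X\xrightarrow{c}I\xrightarrow{m}Y$, where $m$ is monic, $I\in\E^{\perp}$, and $c$ is a directed colimit under $X$ of arrows $c_j\colon X\to X_j$. The $c_j$ and the connecting arrows can be taken to be finite composites of $\E$-steps. For $\E=\emptyset$, the object $I$ is then the image of $f$.
\end{lemma}

\begin{proof}
Let $c_j$ range over representatives of the finite composites of $\E$-steps out of $X$ through which $f$ factors. Ordered by factorisation, they form a poset, which is directed because we can take pushouts. Since $c_j$ is epic, a connecting arrow $X_j\to X_k$ is the pushout of $c_k$ along $c_j$, hence a finite composite of $\E$-steps. Let $c$ be the colimit, and write $f=mc$.

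Two parallel elements of $I$ identified by $m$ come from some $X_j$. Their coequaliser in $X_j$ gives a later stage of the diagram, so they are equal in $I$. Thus $m$ is monic. Similarly, let $\lambda\colon U\to V$ be in $\E$. An arrow $U\to I$ factors through some $X_j$, and $X_j+_UV$ gives a later stage because $Y\in\E^{\perp}$. So $I\in\E^{\perp}$. Finally, if $\E=\emptyset$ then $c$ is a colimit of strong epis, hence a strong epi.
\end{proof}

\section{Existence of Beth companions}\label{s:existence}

We start with a categorical form of two familiar embeddings from model theory. For related closure properties of elementary classes, cf.\ \cite{Volger} and \cite[Chapter~5]{AR}.

\begin{lemma}\label{l:pure}
A directed colimit admits a pure arrow to an ultraproduct of the objects of its diagram. A product admits a pure arrow to an ultraproduct of its finite subproducts.
\end{lemma}

\begin{proof}
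Let $X=\colim X_i$, and take an ultrafilter $\U$ on the index poset containing all principal up-sets. The arrows $X_i\to\prod_{j\geq i}X_j$ induce $f\colon X\to\prod_{\U}X_j$. Suppose that $fa=bh$ with $h$ in $\fp$. Represent $a$ by an element $a_i$ of $X_i$, and $b$ by a family $(b_j)$. For $\U$-many $j\geq i$, the image of $a_i$ in $X_j$ is $b_jh$. Any such $j$ shows that $a$ factors through $h$.

Now let $X=\prod_{i\in I}X_i$, with projections $\pi_F\colon X\to X_F$ onto the finite subproducts. Take an ultrafilter $\U$ on the poset of finite subsets of $I$ containing all principal up-sets. The projections induce $f\colon X\to\prod_{\U}X_F$. If $fa=bh$ with $h$ in $\fp$, then $\pi_Fa$ factors through $h$ for $\U$-many $F$. These sets $F$ cover $I$. Hence every component of $a$ factors through $h$, and so does $a$.
\end{proof}

\begin{theorem}\label{t:main}
For any lfp category $\cat$, the following statements are equivalent:
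\begin{enumerate}[label=(\arabic*)]
\item $\cat$ admits a Beth companion;
\item $\Sat$ is closed in $\cat$ under pullbacks and ultraproducts;
\item $\Sat=\HC$;
\item for every epimorphism $e\colon P\to Q$ between countably presentable objects, there is a stable mono $s\colon Q\to Q'$ such that $se$ is the composite of an $\omega$-chain of steps.
\end{enumerate}
When they hold, $\BC=\HC$.
\end{theorem}

\begin{proof}
(1) $\IMP$ (3). By Proposition~\ref{p:hull} and Theorem~\ref{t:DLR}(ii),
\[
\Sat\subseteq\HC\subseteq\BC=\Sat.
\]
This also proves the last assertion.

(3) $\IMP$ (2). The hull is closed under limits and directed colimits.

(2) $\IMP$ (1). The terminal object is saturated, since every arrow out of it is a split mono. So $\Sat$ is closed under finite limits. It is also closed under regular subobjects. Indeed, the equaliser of a pair $S\rightrightarrows Y$ does not change if we compose the pair with a mono from $Y$ to a saturated object. As pure arrows are regular monos, Lemma~\ref{l:pure} shows that $\Sat$ is closed under directed colimits and products. Now apply Theorem~\ref{t:DLR}(ii).

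(3) $\IMP$ (4). Apply Lemma~\ref{l:steps}, with $\E=\Lambda$, to the epimorphism $\eta_Qe$. The resulting mono $I\to LQ$ is epic and $I$ is saturated, so it is invertible. Thus $LQ=\colim_{j\in J}P_j$ under $P$, where the arrows $P\to P_j$ and $P_j\to P_k$ are finite composites of steps.

For a countable directed subset $K\subseteq J$, let $c_K\colon P\to P_K$ be the colimit over $K$. These arrows form an $\aleph_1$-directed diagram with colimit $\eta_Qe$. Since $Q$ is countably presentable, $\eta_Q$ factors through some $s\colon Q\to P_K$. Since $P$ is countably presentable, we can enlarge $K$ so that $se=c_K$. The arrow $s$ is a stable mono because it is a first factor of $\eta_Q$. Finally, $K$ has a cofinal sequence, so $c_K$ is the composite of an $\omega$-chain of steps.

(4) $\IMP$ (3). Observe that a mono with domain in $\HC$ has the right lifting property with respect to coequalisers and to the arrows in $\Lambda$. In the latter case, orthogonality provides the diagonal, and the second triangle commutes because these arrows are epic. The lifting property passes to steps, and to composites of $\omega$-chains of steps.

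Let $m\colon X\to Y$ be an epi-mono with $X\in\HC$, and let $y$ be an element of $Y$. By Lemma~\ref{l:countable}(i), $ma=ve$ where $e\colon P\to Q$ is an epi between countably presentable objects and $y$ factors through $v$. Take $s$ as in~(4) and push it out along $v$. We obtain a mono $n\colon Y\to Y'$ and an arrow $v'$ with $v's=nv$. Lifting in the square $(nm)a=v'(se)$ gives $d$ with $nmd=v'$. Then $nv=nmds$, so $v=mds$ and $y$ factors through $m$. Hence $m$ is invertible, and $X$ is saturated.
\end{proof}

Item~(4) is a property of the essentially small category of countably presentable objects. All objects in the chain are countably presentable, and the stability of $s$ can be tested by pushouts along arrows to such objects.

\begin{remark}\label{r:tame}
Call an arrow \emph{tame} if it is the first arrow of a tower. Objects of $\HC$ are injective with respect to tame arrows, and the converse also holds. Indeed, in a tower every $C_0\to C_{n+1}$ is tame. If $a\colon C_0\to X$ extends to $v_{n+1}\colon C_{n+1}\to X$ for all $n$, then the restrictions of the $v_{n+1}$ to $C_n$ are compatible by domination, so $a$ extends to the colimit.

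Suppose that $\cat$ is a Horn class. Injectivity with respect to an arrow of $\fp$ is then a first-order property. Hence $\cat$ has a Beth companion if, and only if, $\Sat$ is an elementary class closed under pullbacks. This sharpens the analogy with model companions drawn in \cite[Remark~3.10]{DLR}.
\end{remark}

\section{Strong Beth companions and implicit operations}\label{s:strong}

For strong Beth companions, the countable data in Theorem~\ref{t:main} can be eliminated. All the notions in the next two definitions can be expressed within $\fp$.

\begin{definition}\label{d:operation}
An \emph{operation} from $A$ to $G$ is a pair $(\sigma\colon A\to C,\ g\colon G\to C)$ of arrows of $\fp$ such that $\sigma$ is a stable mono that dominates $g$. An element $y\colon G\to Y$ is its \emph{value} at $a\colon A\to Y$ if $a=v\sigma$ and $y=vg$ for some $v\colon C\to Y$, called a \emph{witness}.

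An element $y$ of $Y$ is \emph{derivable} from an element $a$ if there are elements $a=a_0,\ldots,a_n=y$ of $Y$ such that, for each $i<n$, either $a_{i+1}$ is the value of an operation at $a_i$, or $a_i=a_{i+1}q$ for a regular epi $q$ of $\fp$.
\end{definition}

Derivability is preserved by all arrows. A derivation involves finitely many elements and equations. Hence a derivation in a directed colimit already exists at some stage of the diagram.

\begin{definition}\label{d:ED-DW}
We say that $\cat$ has
\begin{enumerate}[leftmargin=3.5em]
\item[(ED)] \emph{explicit definitions} if, whenever $f\colon A\to B$ dominates $b\colon G\to B$ in $\fp$, there is a stable mono $s\colon B\to B'$ in $\fp$ such that $sb$ is derivable from $sf$;
\item[(DW)] \emph{determined witnesses} if, for every operation $(\sigma\colon A\to C,\ g\colon G\to C)$, there are in $\fp$ a stable mono $s\colon C\to C'$ and arrows $c\colon A\to A'$, $g'\colon G\to A'$ and $k\colon A'\to C'$ such that
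\[
kc=s\sigma,\qquad kg'=sg,\qquad c\text{ dominates }g',\qquad s\sigma\text{ dominates }k.
\]
\end{enumerate}
\end{definition}

Informally, ED says that every implicit definition can be computed by operations. Condition DW says that an operation can be defined by means of witnesses that are themselves given by an operation.

\begin{lemma}\label{l:derivable}
Let $A$ be finitely presentable.
\begin{enumerate}[label=(\roman*)]
\item If a stable mono $\iota\colon A\to Z$ dominates an element $z$, then $z$ is the value of an operation at $\iota$.
\item If $c\colon A\to P$ is a finite composite of steps, every element of $P$ is derivable from $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $[\iota,z]\colon A+G\to Z$ as a directed colimit of arrows $[\sigma_i,g_i]$ of $\fp$. Each $\sigma_i$ is a stable mono, and some $\sigma_i$ dominates $g_i$ by Lemma~\ref{l:compact}.

(ii) For an element $a$ and an arrow $g$ of $\fp$, the composite $ag$ is the value of $(\id,g)$ at $a$. This settles the case $c=\id$. Assume the statement for $c$, and consider a further step $P\to P'$. It is the pushout of some $e\colon U\to V$ along an arrow $U\to P$, where $e$ is in $\Lambda$ or is a codiagonal $G+G\to G$ in $\fp$. Write $P=\colim P_i$ under $U$, with each $P_i$ finitely presentable. An element $p$ of $P'$ factors through $V_i=P_i+_UV$ for some $i$, and $P_i\to P'$ is derivable from $A\to P'$ by the inductive hypothesis.

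If $e\in\Lambda$, then $P_i\to V_i$ is a stable epi-mono. By~(i), $p$ is the value of an operation at $P_i\to P'$. Otherwise, $P_i\to V_i$ is a regular epi of $\fp$. In this case $V_i\to P'$ is derivable, and hence so is $p$.
\end{proof}

\begin{lemma}\label{l:closed}
Suppose that $\cat$ satisfies DW, and let $m\colon X\to Y$ be a mono with $X\in\HC$. If an element of $Y$ factors through $m$, so does every element derivable from it.
\end{lemma}

\begin{proof}
Regular epis have the left lifting property with respect to $m$. So it suffices to show that, for an element $a\colon A\to X$, the value $y$ of an operation at $ma$ factors through $m$.

Apply the small object argument to the stable monos of $\fp$. By Lemma~\ref{l:stable}(i), it yields a stable mono $\iota\colon A\to A^{\sharp}$ such that $A^{\sharp}$ is injective with respect to all of them. Let $j\colon A^{+}\to A^{\sharp}$ be the dominion of $\iota$, and write $\iota=j\iota^{+}$.

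We claim that the stable mono $\iota^{+}$ is epic. Let $z$ be an element of $A^{+}$. By Lemma~\ref{l:derivable}(i), $jz$ is the value at $\iota$ of some operation. Take $s,c,g',k$ as in DW for this operation, and extend a witness along $s$ to an arrow $u\colon C'\to A^{\sharp}$. Then $\iota$ dominates $uk$, so $uk=jk'$ for some $k'$. We have $k'c=\iota^{+}$ and $k'g'=z$. Since $c$ dominates $g'$, it follows that $\iota^{+}$ dominates $z$. This proves the claim.

Now let $y$ be the value of $(\sigma,g)$ at $ma$, with witness $v$. Choose $t$ with $t\sigma=\iota$. Then $\iota$ dominates $tg$, so $tg$ factors through $j$. By Lemma~\ref{l:countable}(ii), there are $\lambda\in\Lambda$ and arrows $r,z'$ such that $\iota^{+}=r\lambda$ and $tg=jrz'$. As $X\in\HC$, we can write $a=d\lambda$. Pushing $\iota$ out along $ma$ gives a mono $n\colon Y\to Y'$ and an arrow $w$ with $w\iota=nma$. From $nv\sigma=wt\sigma$ we get $nvg=wtg$, and from $wjr\lambda=nmd\lambda$ we get $wjr=nmd$. Therefore
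\[
ny=nvg=wtg=wjrz'=nmdz',
\]
and so $y=mdz'$.
\end{proof}

\begin{theorem}\label{t:strong}
For any lfp category $\cat$, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\cat$ admits a strong Beth companion;
\item $\Abs=\HC$;
\item $\cat$ satisfies ED and DW.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Abs\subseteq\Sat\subseteq\HC$, items (1) and (2) are equivalent by Theorems~\ref{t:main} and~\ref{t:DLR}(iii).

(2) $\IMP$ (3). Suppose that $f\colon A\to B$ dominates $b$ in $\fp$. Factor $\eta_Bf$ as in Lemma~\ref{l:steps}, with $\E=\Lambda$. The mono $I\to LB$ is regular and dominates $\eta_Bb$. So $\eta_Bb$ factors through $I$, hence through some stage of the diagram defining $I$. By Lemma~\ref{l:derivable}(ii), $\eta_Bb$ is derivable from $\eta_Bf$. Now $\eta_B$ is a directed colimit of stable monos $s\colon B\to B'$ of $\fp$, and the derivation exists in one of the $B'$. This proves ED.

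Next, let $(\sigma\colon A\to C,\ g\colon G\to C)$ be an operation. By Lemma~\ref{l:stable}(iii), $L\sigma$ is monic, and so it is regular. It dominates $\eta_Cg$, and therefore
\begin{equation}\label{eq:represent}
(L\sigma)y=\eta_Cg
\end{equation}
for some $y\colon G\to LA$. Since $\eta_A$ is a stable epi-mono, Lemma~\ref{l:derivable}(i) shows that $y$ is the value at $\eta_A$ of an operation $(c,g')$, with witness $r\colon A'\to LA$, say. The element $\bar k=(L\sigma)r$ satisfies $\bar kc=\eta_C\sigma$ and $\bar kg'=\eta_Cg$. It is dominated by $\eta_C\sigma=(L\sigma)\eta_A$, because $\eta_A$ is epic. Write $\eta_C$ as a directed colimit of stable monos $s\colon C\to C'$ of~$\fp$. At a sufficiently late stage, $\bar k$ lifts to an arrow $k$ that satisfies the two equations of DW and, by Lemma~\ref{l:compact}, is dominated by $s\sigma$.

(3) $\IMP$ (2). Let $m\colon X\to Y$ be a mono with $X\in\HC$, and $y$ an element dominated by $m$. By Lemma~\ref{l:compact}, there are $f\colon A\to B$ and $b$ in $\fp$, with $f$ dominating~$b$, and arrows $a,v$ such that $ma=vf$ and $y=vb$. Take $s$ as in ED and push it out along $v$. We obtain a mono $n$ and an arrow $v'$ with $v's=nv$. Then $ny=v'sb$ is derivable from $v'sf=nma$. By Lemma~\ref{l:closed}, $ny$ factors through $nm$. So $y$ factors through $m$, and $m$ is regular.
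\end{proof}

\section{Beth companions as \texorpdfstring{$\omega$}{omega}-orthogonality classes}\label{s:amalgamation}

In the presence of amalgamation, towers can be replaced by single arrows. Write $\Xo$ for the class of epi-monos of $\fp$.

\begin{definition}\label{d:MAP}
We say that $\cat$ has
\begin{enumerate}[leftmargin=4em]
\item[(MAP)] the \emph{mixed amalgamation property} if pushouts of epi-monos along monos are monic;
\item[(SEM)] \emph{stable finitary epi-monos} if every arrow in $\Xo$ is stable;
\item[(FPI)] \emph{finitely presentable images of epis} if the image of every epimorphism of $\fp$ is finitely presentable.
\end{enumerate}
\end{definition}

Each of AP and TEM implies MAP, which implies EAP. The other two conditions concern only the theory. In $\Th(\cat)$, SEM says that epi-monos are stable under pullback. By Lemma~\ref{l:steps}, FPI says that every mono of $\Th(\cat)$ is an epi followed by a finite composite of regular monos.

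\begin{lemma}\label{l:finitary}
Suppose that $\cat$ satisfies MAP, and let $m\colon X\to Y$ be an epi-mono.
\begin{enumerate}[label=(\roman*)]
\item If $m=nk$ with $n$ monic, then $k$ is epic.
\item For every element $y\colon G\to Y$, there are an epimorphism $e$ of $\fp$ and arrows $a,v$ such that $ma=ve$ and $y$ factors through $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The arrow $n$ is an epi-mono, and the cokernel pair $i_0,i_1$ of $k$ consists of split monos. Pushing $n$ out along $i_0$ gives a mono $j_0$ and an arrow $u_0$ with $u_0n=j_0i_0$. Pushing $n$ out along the mono $j_0i_1$ gives a mono $j_1$ and an arrow $u_1$ with $u_1n=j_1j_0i_1$. Then
\[
j_1u_0m=j_1j_0i_0k=j_1j_0i_1k=u_1m,
\]
so $j_1u_0=u_1$. Composing with $n$, we get $j_1j_0i_0=j_1j_0i_1$. Hence $i_0=i_1$.

(ii) Write $X=\colim A_i$ with each $A_i$ finitely presentable, and let $Z_i$ be the image of $A_i+G\to Y$. The directed colimit $Z$ of the $Z_i$ is a subobject of $Y$. By~(i), the colimit $X\to Z$ of the arrows $A_i\to Z_i$ is epic. Lemma~\ref{l:compact} gives an index $i$ such that $A_i\to Z_i$ dominates $G\to Z_i$.

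By Lemma~\ref{l:steps} with $\E=\emptyset$, the arrow $A_i+G\to Z_i$ is a directed colimit of epimorphisms $[e_j,g_j]\colon A_i+G\to B_j$ of $\fp$. A second application of Lemma~\ref{l:compact} gives $j$ such that $e_j$ dominates $g_j$. Then $e_j$ is epic, and $y$ factors through $B_j\to Y$.
\end{proof}

\begin{theorem}\label{t:amalgamation}
For any lfp category $\cat$, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\cat$ satisfies EAP and admits a Beth companion;
\item $\cat$ satisfies TEM and FPI;
\item $\cat$ satisfies MAP, SEM and FPI.
\end{enumerate}
When they hold, $\BC$ is the $\omega$-orthogonality class $\Xo^{\perp}$.
\end{theorem}

\begin{proof}
(1) $\IMP$ (2). Theorem~\ref{t:DLR}(iv) gives TEM. Let $e\colon A\to B$ be an epi of $\fp$, and factor it as in Lemma~\ref{l:steps} with $\E=\emptyset$. Thus the image $m\colon I\to B$ is the colimit of arrows $m_j\colon A_j\to B$ of $\fp$, where $e=m_jc_j$ and each $c_j$ is a strong epi.

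The epi-mono $m$ is stable, so all objects of $\HC=\Sat$ are orthogonal to it. That is, $Lm$ is invertible. Hence $LB=\colim LA_j$ in $\cat$, and $\eta_B=(Lm_j)t$ for some $j$ and some $t\colon B\to LA_j$. The elements $te$ and $\eta_{A_j}c_j$ agree in $LB$, so after increasing $j$ we may assume that they are equal. As $c_j$ is epic, $tm_j=\eta_{A_j}$. Therefore $m_j$ is monic, and the finitely presentable object $A_j$ is the image of $e$.

(2) $\IMP$ (3). TEM implies both MAP and SEM.

(3) $\IMP$ (1). We prove that $\Sat=\Xo^{\perp}$. Since the latter is closed under limits and directed colimits, Theorem~\ref{t:DLR}(ii) then gives (1) and the last assertion. By SEM and Lemma~\ref{l:stable}(ii), $\Sat\subseteq\Xo^{\perp}$.

Conversely, let $m\colon X\to Y$ be an epi-mono with $X\in\Xo^{\perp}$, and let $y$ be an element of $Y$. Take $e,a,v$ as in Lemma~\ref{l:finitary}(ii). By FPI, $e=hq$ with $q$ a strong epi and $h\in\Xo$. Since $ma=(vh)q$, the arrow $a$ factors through $q$. Since $X$ is orthogonal to~$h$, we get $a=de$ for some $d$. Then $mde=ve$, so $v=md$ and $y$ factors through $m$. Hence $m$ is invertible.
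\end{proof}

\begin{corollary}\label{c:AP}
An lfp category with the amalgamation property admits a Beth companion if, and only if, it satisfies SEM and FPI. The companion is then strong.
\end{corollary}

\begin{proof}
AP implies MAP. It also implies $\Sat=\Abs$, by results of Tholen~\cite{Tholen}; see \cite[\S2.3]{DLR}.
\end{proof}

\begin{corollary}
Suppose that finitely generated subobjects of finitely presentable objects of $\cat$ are finitely presentable. If $\cat$ satisfies TEM, it admits a Beth companion. In particular, every locally finite variety in which all monos are stable admits a strong Beth companion.
\end{corollary}

\begin{proof}
The image of an arrow of $\fp$ is finitely generated, so FPI holds. For the last assertion, note that the stability of all monos implies TEM and AP.
\end{proof}

\section{The theory of a Beth companion}\label{s:theory}

We first remove strong finitarity from \cite[Theorem~7.8]{DLR}. Let $\mathsf{Lex}$ be the $2$-category of small categories with finite limits and functors preserving them.

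\begin{theorem}\label{t:fractions}
If $\cat$ satisfies EAP and admits a Beth companion, then $\Th(\BC)$ is equivalent to the category of fractions of $\Th(\cat)$ at its epi-monos. This is also their coinverter in $\mathsf{Lex}$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the class of epi-monos of $\mathsf T=\Th(\cat)$. It consists of monos, contains the identities, and is closed under composition. By Theorem~\ref{t:amalgamation}, it is stable under pullback. So it admits a calculus of right fractions. Consequently, $\mathsf T[\Sigma^{-1}]$ has finite limits and $\mathsf T\to\mathsf T[\Sigma^{-1}]$ preserves them \cite[\S I.3]{GZ}.

Every cospan in $\mathsf T[\Sigma^{-1}]$ is isomorphic to the image of a cospan in $\mathsf T$. Hence a functor out of $\mathsf T[\Sigma^{-1}]$ preserves finite limits precisely when its restriction to $\mathsf T$ does. Thus $\mathsf T[\Sigma^{-1}]$ is the coinverter of $\Sigma$ in $\mathsf{Lex}$. Its models are the models of $\mathsf T$ that invert $\Sigma$, that is, the objects of $\Xo^{\perp}=\BC$.
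\end{proof}

Without amalgamation, operations take the place of fractions. Call an operation $(\sigma,g)$ \emph{tame} if $\sigma$ is tame (Remark~\ref{r:tame}). Two operations $(\sigma,g)$ and $(\sigma',g')$ from $A$ to $G$ are \emph{equivalent} if $g$ and $g'$ agree in the pushout of $\sigma$ and $\sigma'$. The \emph{composite} of $(\sigma,g)$, from $A$ to $G$, with $(\tau,h)$, from $G$ to $H$, is the operation $(i\sigma,jh)$, where $ig=j\tau$ is the pushout square of $g$ and $\tau$.

\begin{theorem}\label{t:operations}
For any lfp category $\cat$, the finitely presentable objects and the equivalence classes of tame operations form a category, whose idempotent completion is equivalent to $\Th(\HC)$. In particular, this describes the theory of the Beth companion whenever it exists. If the companion is strong, every operation is equivalent to a tame one.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:countable}(ii), an arrow $\sigma\colon A\to C$ of $\fp$ is tame if, and only if, $\eta_A$ factors through it. Equivalently, all objects of $\HC$ are injective with respect to $\sigma$. Tame arrows are therefore closed under pushouts and composition, and so tame operations compose.

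Say that $y\colon G\to LA$ \emph{represents} $(\sigma,g)$ if eq.~\eqref{eq:represent} holds. If $t\sigma=\eta_A$, then $(L\sigma)t$ and $\eta_C$ agree on $\sigma$, hence on $g$; that is, $tg$ represents $(\sigma,g)$. So every tame operation is represented. Conversely, Lemma~\ref{l:derivable}(i) applied to $\eta_A$ shows that every element of $LA$ represents a tame operation.

Suppose that $y$ and $y'$ represent $(\sigma,g)$ and $(\sigma',g')$, and let $\delta=i\sigma=i'\sigma'$ be the diagonal of the pushout, with codomain $P$. Then $(L\delta)y=\eta_Pig$ and $(L\delta)y'=\eta_Pi'g'$. Both $L\delta$ and $\eta_P$ are monic, so the operations are equivalent if, and only if, $y=y'$. The classes of tame operations from $A$ to $G$ thus correspond bijectively to the arrows $y\colon G\to LA$, hence to their extensions $\bar y\colon LG\to LA$.

This correspondence respects identities and composition. Indeed, if $y$ represents $(\sigma,g)$ and $z$ represents $(\tau,h)$, then $(L\sigma)\bar y=Lg$, and so
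\[
L(i\sigma)\,\bar yz=L(ig)\,z=L(j\tau)\,z=\eta jh.
\]
Our category is therefore dual to the full subcategory of $\HC$ on the objects $LA$. These are finitely presentable in $\HC$, and every object of $\HC$ is a directed colimit of them. Hence their retracts are all the finitely presentable objects of $\HC$.

Finally, if the companion is strong, the proof of Theorem~\ref{t:strong} shows that every operation is represented.
\end{proof}

\section{Examples}\label{s:examples}

Theorem~\ref{t:main}(2) asks for closure under binary products, equalisers and ultraproducts. The first four examples show that none of the three can be omitted, and that ultraproducts cannot be traded for ultrapowers or for directed colimits. Empty structures are allowed.

\subsubsection*{Posets}
The saturated posets are the chains \cite[\S8]{DLR}. They are closed under equalisers and ultraproducts, but not under binary products.

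\subsubsection*{Free involutions}
Let $\cat$ be the quasivariety of sets with an involution $f$ such that $f(x)=x\IMP x=y$. Its objects are the free $\Z/2$-sets and the singleton $1$. The mono $\emptyset\to1$ is epic, since $1$ maps only to itself. Every other non-invertible mono $X\to Y$ has free codomain. It is not epic, since the $\Z/2$-set $Y+_XY$ is free.

So $\cat$ satisfies EAP, and $\Sat$ consists of the non-empty objects. These are closed under all products and directed colimits, but not under equalisers. They are the objects injective with respect to $\emptyset\to\Z/2$. Hence TEM cannot be weakened to EAP in \cite[Corollary~5.12]{DLR}.

\subsubsection*{Sets with constants}
Let $\cat$ be the Horn class of sets with constants $c_0,c_1,\ldots$ and a nullary relation $\rho$, subject to $\rho\IMP c_n=c_0$ for all $n$. Pushouts are computed on underlying sets. So the epi-monos are the bijective homomorphisms, and TEM holds. An object is saturated unless all its constants coincide and $\rho$ fails.

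Thus $\Sat$ is closed under all limits and under ultrapowers. Let $X_k=\{0,1\}$, with $c_n=0$ precisely when $n\leq k$. Each $X_k$ is saturated, but a non-principal ultraproduct of them is not. Hence there is no Beth companion, and FPI cannot be omitted from Theorem~\ref{t:amalgamation}.

\subsubsection*{Sets with partial constants}
Let $\cat$ be the lfp category whose objects consist of a set $X$, sets $P_0,P_1,\ldots$ with at most one element, and equaliser diagrams
\[
P_n\to P_{n+1}\rightrightarrows X.
\]
The \emph{level} of an object is the least $n$ with $P_n\neq\emptyset$, or $\infty$ if there is none. A mono $X\to Y$ whose domain has finite level preserves the level, and its cokernel pair is computed on the sets $X$ and $Y$. So objects of finite level are saturated. An object $X$ of level $\infty$ is not: it has an epi-mono to $X\sqcup\{*\}$, of level $0$, in which all the parallel maps take the value $*$.

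It follows that $\Sat$ is closed under finite limits, directed colimits and ultrapowers. However, a product of objects of unbounded levels has level $\infty$, so there is no Beth companion.

\subsubsection*{Inverse sequences}
Let $\cat$ be the multi-sorted quasivariety of sequences of sets $X_0\leftarrow X_1\leftarrow\cdots$ in which $X_n$ has at most one element whenever $X_{n+1}\neq\emptyset$. Apart from the empty and the terminal object, each object consists of finitely many singletons, then a non-empty set $S$, then empty sets. A proper subobject of such an object misses a point of $S$, and duplicating that point shows that its inclusion is not epic. On the other hand, every arrow to the terminal object $1$ is epic, since $1$ maps only to itself. So the non-invertible epi-monos are the proper subobjects of~$1$, and EAP holds.

Finitely presentable objects have finitely many points, so $1$ is not one of them. Hence all epis of $\fp$ are surjective, and thus are steps. In particular, SEM and FPI hold. Yet there is no Beth companion. The empty object is not saturated, although it is the equaliser of the two automorphisms of the saturated object $\{0,1\}\leftarrow\emptyset\leftarrow\cdots$. Therefore ``countably'' cannot be replaced with ``finitely'' in Theorem~\ref{t:main}(4), nor MAP with EAP in Theorem~\ref{t:amalgamation}(3).

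\subsubsection*{A companion that needs towers}
Let $\cat$ be the two-sorted Horn class of structures $(X,P,p,R)$, with $p\colon X\to P$ and $R\subseteq X^3$, that satisfy
\begin{align}
R(x,y,z)\wedge R(x,y',z')&\IMP y=y',\label{eq:R1}\\
R(x,y,z)\wedge R(x',y,z')&\IMP p(z)=p(z'),\label{eq:R2}\\
R(x,y,z)\wedge R(y,z',w)&\IMP p(z)=p(z').\label{eq:R3}
\end{align}
Every object is a directed union of finite substructures, so finitely presentable objects are finite.

\begin{proposition}\label{p:counterexample}
The category $\cat$ admits a strong Beth companion, which is equivalent to a presheaf category and is not an $\omega$-orthogonality class in $\cat$.
\end{proposition}

\begin{proof}
Let $\mathsf D$ be the presheaf category of structures $(X,P,p,s)$ with $p\colon X\to P$ and $s\colon X\to X$. Setting
\[
R(x,y,z)\iff y=s(x)\text{ and }p(z)=p(s(y))
\]
defines a functor $\mathsf D\to\cat$ that preserves limits and directed colimits. It is fully faithful, because $y=s(x)$ is equivalent to $\exists z\,R(x,y,z)$. We identify $\mathsf D$ with its image, which is then reflective.

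Given an object of $\cat$, define $s$ as follows. If $R(y,y',w)$ holds for some $y',w$, put $s(y)=y'$; this is unambiguous by~\eqref{eq:R1}. Otherwise, if $R(x,y,z)$ holds for some $x,z$, let $s(y)$ be one such $z$. In the remaining case, put $s(y)=y$. By \eqref{eq:R2} and~\eqref{eq:R3}, $R(x,y,z)$ implies $y=s(x)$ and $p(z)=p(s(y))$. The identity maps thus form a mono to an object of $\mathsf D$, so $\mathsf D$ is mono-reflective. All monos of a presheaf category are regular, hence $\mathsf D$ is the strong Beth companion.

Let $A$ have one point in each sort and empty relation. Then $A\notin\mathsf D$, and $LA$ is free in $\mathsf D$ on one generator of the first sort:
\[
LA=\bigl(\N,\ \N,\ \id,\ \{(n,n+1,n+2)\mid n\in\N\}\bigr).
\]
Suppose that $\mathsf D=\E^{\perp}$ for a class $\E$ of arrows of $\fp$. These arrows are inverted by $L$, hence epic. As $A\notin\E^{\perp}$, one of them has a non-invertible pushout $h\colon A\to B$. The object $B$ is finite, and $L$ inverts $h$. So $h$ is an epi-mono, and we may regard $B$ as a subobject of $LA$, with $h$ picking out $0$ in each sort.

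Assume that the relation of $B$ is non-empty, and let $(n,n+1,n+2)$ be its largest triple. Form $B'$ by adding a new point $z$ with $p(z)=n+2$, and the triple $(n,n+1,z)$. Axioms \eqref{eq:R1}--\eqref{eq:R3} still hold. The point $n+2$ of the first sort occurs in no other triple of $B$. Hence sending it to $z$, and fixing everything else, defines a homomorphism $B\to B'$. This differs from the inclusion but agrees with it on $A$, contradicting the fact that $h$ is epic.

So the relation of $B$ is empty. The cokernel pair of $h$ is then computed sortwise, and the epi-mono $h$ must be invertible. This is again a contradiction.
\end{proof}

Thus EAP cannot be dropped from Theorem~\ref{t:fractions}, and the towers of Definition~\ref{d:tower} cannot be replaced by orthogonality to single arrows of $\fp$.

\end{document}
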